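\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\title[The van der Corput constant of lacunary sets]
{The van der Corput constant of lacunary sets with ratio close to one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42A55, 11K06}
\keywords{Lacunary set, van der Corput set, Fatou--Zygmund property,
Riesz product, distance graph}

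\begin{document}

\begin{abstract}
Let $S$ be a set of positive integers whose consecutive ratios are at
least $1+\eps$. We show that its van der Corput constant is at least
$\eps/85$. The order is best possible, and improves by a factor
$\log(1/\eps)$ the bound given by the Peres--Schlag theorem. More
generally, all data of size $c\eps$ on a lacunary sequence
$\lambda_1<\lambda_2<\cdots$ of real frequencies are interpolated by a
probability measure carried by any prescribed interval of length
$C/(\eps\lambda_1)$. Both orders are sharp. We also obtain the sharp
order in a two-colour density form of a problem of Erd\H{o}s. The
corresponding logarithm for proper colourings is not removed.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{van der Corput constant} $\gamma(S)$ of a set $S\subset\N$ is
the infimum of the constant terms $a_0$ of the real cosine polynomials
\begin{equation}\label{eq:cosine}
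 T(x)=a_0+\sum_{n\in S}a_n\cos(2\pi nx),
 \qquad T\ge0,\quad T(0)=1.
\end{equation}
It vanishes exactly when $S$ is a van der Corput set, and it bounds the
upper density of every set of integers with no difference in $S$; see
Kamae and Mend\`es France~\cite{KMF}, Ruzsa~\cite{Ruzsa} and
Montgomery~\cite[Chapter~2]{Montgomery}. For $0<\eps\le1$, call a finite
or infinite sequence of positive numbers \emph{$\eps$-lacunary} if
\begin{equation}\label{eq:lacunary}
 \lambda_{j+1}\ge(1+\eps)\lambda_j\qquad\text{for all }j.
\end{equation}
A lacunary set of integers has $\gamma(S)>0$. We determine how small
this constant can be as $\eps\to0$.

\begin{theorem}\label{thm:main}
Let $0<\eps\le1$. Every $\eps$-lacunary set $S\subset\N$ satisfies
\[
 \gamma(S)\ge\frac{\eps}{85},
\]
and there is an infinite $\eps$-lacunary set $S\subset\N$ with
$\gamma(S)<\eps$.
\end{theorem}

The lower bound comes from an interpolation theorem, in which we only
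count the frequencies in each dyadic interval. Put $\T=\R/\Z$,
$e(x)=e^{2\pi ix}$ and $\wh\mu(\xi)=\int e(-\xi x)\,d\mu(x)$.

\begin{theorem}\label{thm:circle}
Let $M\ge1$, and suppose that $S\subset\N$ has at most $M$ elements in
each interval $[2^j,2^{j+1})$. If $\varphi:S\to\C$ satisfies
$|\varphi|\le1/(42M)$, then there is a probability measure $\mu$ on $\T$
with $\wh\mu(n)=\varphi(n)$ for every $n\in S$.
\end{theorem}

Under~\eqref{eq:lacunary}, the frequencies may be real and the measure
may be confined to a short interval.

\begin{theorem}\label{thm:local}
Let $\Lambda=\{\lambda_1<\lambda_2<\cdots\}\subset(0,\infty)$ be
$\eps$-lacunary, and let $I$ be a compact interval of length at least
$40/(\eps\lambda_1)$. If $\varphi:\Lambda\to\C$ satisfies
$|\varphi|\le\eps/126$, then there is a probability measure $\mu$ on $I$
with $\wh\mu(\lambda)=\varphi(\lambda)$ for every $\lambda\in\Lambda$.
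\end{theorem}

In Section~\ref{sec:consequences} we show that the size of the data and
the length of the interval both have the optimal order. We have not tried
to optimize the numerical constants.

Erd\H{o}s~\cite{Erdos} asked whether, for every lacunary sequence of
integers $(n_j)$, there is an irrational $\theta$ such that $(n_j\theta)$
is not dense modulo one. De Mathan~\cite{deMathan} and
Pollington~\cite{Pollington} showed that there is. Erd\H{o}s later asked
whether the integers have a finite colouring in which no two integers of
the same colour differ by some $n_j$. Katznelson~\cite{Katznelson}
reduced this question to the Diophantine one and gave a quantitative
answer; see also Dubickas~\cite{Dubickas}.

The closest earlier result is due to Peres and Schlag~\cite{PS}. For an
$\eps$-lacunary set $S$ with $\eps<1/4$, they found $\theta$ such that
\begin{equation}\label{eq:PS}
 \inf_{n\in S}\|n\theta\|\ge\frac{c\,\eps}{\log(1/\eps)},
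\end{equation}
where $\|\cdot\|$ is the distance to the nearest integer. Hence
$O(\eps^{-1}\log(1/\eps))$ colours suffice. The densest colour class has
no difference in $S$, so $\gamma(S)\ge c'\eps/\log(1/\eps)$. The set
$\{1,\ldots,\lfloor1/\eps\rfloor+1\}$ shows that these three bounds are
sharp up to the logarithm, which raises the question whether the
logarithm is needed.

Theorem~\ref{thm:main} answers this question for the van der Corput
constant. We fall short of answering it for~\eqref{eq:PS} or for the
chromatic number, which are harder problems. For these, our result has
only a negative consequence: no cosine polynomial~\eqref{eq:cosine} can
prove that more than $85/\eps$ colours are needed.

Interpolation by positive measures is known as the Fatou--Zygmund
property. For lacunary sets it is classical and is proved with Riesz
products; see Zygmund~\cite{Zygmund}. Drury~\cite{Drury} established it
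for Sidon sets in general. Kahane, M.~Weiss and G.~Weiss~\cite{KWW}
studied lacunary series on short intervals. Our proof is elementary. The
Riesz product and the successive approximation in
Lemma~\ref{lem:iteration} are standard. What we add is the coefficient
estimate of Lemma~\ref{lem:remainder}, which gives the sharp dependence
on $\eps$. We have not found this dependence in the literature.

\subsection{Outline of the proof}
It is enough to interpolate approximately, with an error that is a fixed
fraction of the size of the data. We do this with a product that has one
factor for each dyadic block of frequencies, rather than one for each
frequency. A block has at most $M$ elements, so coefficients of size
$1/(7M)$ keep its factor positive.

Expanding the product creates sums of frequencies from different blocks,
and these may fall back into the given set. Their total weight may grow
exponentially with the number of blocks. However, only one block can
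supply the largest term of a sum lying near a given frequency. The
largest Fourier coefficient therefore satisfies a contracting
inequality, and the error is a fixed fraction of the main term.

To localize the measure, we multiply the product by a triangular
function. The same inequality holds with the Fourier transform of this
function as a weight.

\section{Reduction to approximate interpolation}

The following lemma removes the error without destroying positivity.

\begin{lemma}\label{lem:iteration}
Let $X$ be $\T$ or a compact interval, and let $\Lambda$ be a finite set
of frequencies, integers if $X=\T$. Let $\alpha>0$ and $0<\rho<1$.
Suppose that for every $\psi:\Lambda\to\C$ with $|\psi|\le\alpha$ there
is a probability measure $\nu$ on $X$ such that
\[
 |\wh\nu-\psi|\le\rho\alpha\qquad\text{on }\Lambda.
\]
Then every $\varphi:\Lambda\to\C$ with $|\varphi|\le(1-\rho)\alpha$
agrees on $\Lambda$ with the Fourier transform of a probability measure
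on $X$.
\end{lemma}

\begin{proof}
Put $\psi_0=\varphi/(1-\rho)$. Given $\psi_i$ with $|\psi_i|\le\alpha$,
choose $\nu_i$ by the hypothesis and set
$\psi_{i+1}=(\psi_i-\wh\nu_i)/\rho$. Then $|\psi_{i+1}|\le\alpha$, and
\[
 \psi_0=\sum_{i<m}\rho^i\,\wh\nu_i+\rho^m\psi_m\qquad(m\ge1)
\]
on $\Lambda$. Hence $\mu=(1-\rho)\sum_{i\ge0}\rho^i\nu_i$ is the required
probability measure.
\end{proof}

We shall apply the lemma to the next two statements.

\begin{proposition}\label{prop:circle}
Let $S\subset\N$ be finite, with at most $M$ elements in each interval
$[2^j,2^{j+1})$. If $|\psi|\le1/(21M)$ on $S$, then some probability
measure $\nu$ on $\T$ satisfies $|\wh\nu-\psi|\le1/(42M)$ on $S$.
\end{proposition}

\begin{proposition}\label{prop:local}
Let $\Lambda\subset[1,\infty)$ be finite and $\eps$-lacunary. If
$|\psi|\le\eps/42$ on $\Lambda$, then some probability measure $\nu$ on
$[-20/\eps,20/\eps]$ satisfies $|\wh\nu-\psi|\le\eps/63$ on $\Lambda$.
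\end{proposition}

Their proofs occupy Sections~\ref{sec:words}--\ref{sec:local}. The three
theorems follow from them as we now show.

\begin{proof}[Proof of Theorems~\ref{thm:circle} and~\ref{thm:local}]
For finite $S$, Theorem~\ref{thm:circle} follows from
Proposition~\ref{prop:circle} and Lemma~\ref{lem:iteration} with
$\alpha=1/(21M)$ and $\rho=1/2$.

In Theorem~\ref{thm:local}, let $x_0$ be the midpoint of $I$. The change
of variable $x\mapsto\lambda_1(x-x_0)$ divides the frequencies by
$\lambda_1$ and multiplies the data by numbers of modulus one. We may
therefore assume that $\lambda_1=1$ and $I\supset[-20/\eps,20/\eps]$. For
finite $\Lambda$, apply Proposition~\ref{prop:local} and
Lemma~\ref{lem:iteration} with $\alpha=\eps/42$ and $\rho=2/3$.

If the set of frequencies is infinite, interpolate on each initial
segment and take a weak-$*$ limit point. It is a probability measure,
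since $\T$ and $I$ are compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If an $\eps$-lacunary set has $m$ elements in $[2^j,2^{j+1})$, then
$1+(m-1)\eps\le(1+\eps)^{m-1}<2$. Thus
\begin{equation}\label{eq:count}
 m\le2/\eps.
\end{equation}
Put $a=\eps/84$. Theorem~\ref{thm:circle} gives a probability measure
$\mu$ with $\wh\mu(n)=-a$ on $S$. For $T$ as in~\eqref{eq:cosine},
\begin{equation}\label{eq:duality}
 0\le\int T\,d\mu=a_0-a\sum_{n\in S}a_n=a_0-a(1-a_0).
\end{equation}
Hence $a_0\ge a/(1+a)\ge\eps/85$.

For the second assertion, let $N=\lfloor1/\eps\rfloor+1$. The set
$\{1,\ldots,N\}\cup\{2^kN:k\ge1\}$ is $\eps$-lacunary. The polynomial
\begin{equation}\label{eq:fejer}
 T_N(x)=\frac1{(N+1)^2}\Bigl|\sum_{k=0}^Ne(kx)\Bigr|^2
\end{equation}
satisfies~\eqref{eq:cosine} for this set, and its constant term is
$1/(N+1)<\eps$.
\end{proof}

\section{Dyadic blocks and words}\label{sec:words}

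\subsection{The block products}
Fix a finite set $\Lambda\subset[1,\infty)$ whose blocks
\[
 \Lambda_j=\Lambda\cap[2^j,2^{j+1})\qquad(j\ge0)
\]
have at most $M$ elements each. Put $\beta=1/(7M)$. Choose complex
numbers $c_\lambda$ with $|c_\lambda|\le\beta$ for $\lambda\in\Lambda$,
and set $c_{-\lambda}=\overline{c_\lambda}$. The functions
\[
 F_j(x)=\sum_{|\lambda|\in\Lambda_j}c_\lambda e(\lambda x)
\]
are real and satisfy $|F_j|\le2/7$. For $r\in\{0,1,2\}$, define
\[
 \Lambda^{(r)}=\bigcup_{j\equiv r\ (\mathrm{mod}\ 3)}\Lambda_j,
 \qquad
 P_r=\prod_{j\equiv r\ (\mathrm{mod}\ 3)}(1+F_j).
\]
Only finitely many factors differ from one, and $P_r>0$.

\subsection{Words}
Fix $r$. A \emph{word} is a sequence $u=(\xi_1,\ldots,\xi_s)$, $s\ge1$,
such that $|\xi_i|\in\Lambda_{j_i}$ for indices $j_1<\cdots<j_s$, all
congruent to $r$ modulo three. We call $s$ its length, $j_s$ its height
and $\xi_s$ its leading term. With
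\[
 \sigma(u)=\xi_1+\cdots+\xi_s,\qquad c(u)=c_{\xi_1}\cdots c_{\xi_s},
\]
we have
\begin{equation}\label{eq:expansion}
 P_r(x)=1+\sum_uc(u)\,e(\sigma(u)x).
\end{equation}
Different words may have the same sum.

\begin{lemma}\label{lem:words}
If $u$ has height $j$, then $\sigma(u)$ has the sign of the leading term
of $u$, and
\begin{equation}\label{eq:size}
 \tfrac57\,2^j<|\sigma(u)|<\tfrac{16}7\,2^j.
\end{equation}
Moreover,
\begin{equation}\label{eq:mass}
 \sum_{u\text{ of height }j}|c(u)|
 \le\tfrac27\bigl(\tfrac97\bigr)^{\lfloor j/3\rfloor}.
\end{equation}
\end{lemma}

\begin{proof}
The leading term has modulus in $[2^j,2^{j+1})$. The sum of the moduli of
the other terms is less than
\[
 \sum_{i\ge1}2^{j-3i+1}=\tfrac27\,2^j.
\]
This proves the first two assertions. The possible leading terms have
total weight at most $2M\beta=2/7$. There are $\lfloor j/3\rfloor$ lower
blocks in the same residue class. Each contributes either no term, or
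terms of total weight at most $2/7$. This gives~\eqref{eq:mass}.
\end{proof}

\subsection{Near and far words}
Let $\xi\ge0$. A word of height $j$ is \emph{near} $\xi$ if its leading
term is positive and
\[
 2^{j-1}<\xi\le2^{j+2}.
\]
Otherwise it is \emph{far} from $\xi$. The intervals $(2^{j-1},2^{j+2}]$
with $j\equiv r\pmod3$ are disjoint, so all words near $\xi$ have the
same height. Every word is far from $0$. If $\lambda\in\Lambda^{(r)}$,
the word $(\lambda)$ is near $\lambda$.

Suppose that $u$ has height $j$ and is far from $\xi$. Then its leading
term is negative, or $\xi\le2^{j-1}$, or $\xi>2^{j+2}$. In each case,
Lemma~\ref{lem:words} gives
\begin{equation}\label{eq:far}
 |\xi-\sigma(u)|\ge\tfrac3{14}\,2^j.
\end{equation}

\section{The coefficient estimate}\label{sec:estimate}

Let $w:\R\to[0,1]$ be an even function, and let $\kappa,B\ge0$ be such
that
\begin{equation}\label{eq:weight}
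 w(\xi)\le\frac{\kappa}{\xi^2}\quad(\xi\ne0),
 \qquad
 \sum_{\lambda\in\Lambda}w(\xi-\lambda)\le B\quad(\xi\in\R).
\end{equation}
The \emph{contribution} of a word $u$ at $\xi$ is
$|c(u)|\,w(\xi-\sigma(u))$. The next lemma bounds all contributions
except those of the near words of length one. The bounds do not depend
on the number of blocks.

\begin{lemma}\label{lem:remainder}
Let $\xi\ge0$. The words far from $\xi$ contribute at most $7\kappa$ in
total. Together with the near words of length at least two, they
contribute at most
\begin{equation}\label{eq:remainder}
 \frac{49\kappa+\beta B}6.
\end{equation}
\end{lemma}

\begin{proof}
Write the height as $j=r+3i$, so that $4^{-j}\le64^{-i}$.
By~\eqref{eq:mass}, \eqref{eq:far} and~\eqref{eq:weight}, the far words
contribute at most
\[
 \sum_{i\ge0}\frac27\Bigl(\frac97\Bigr)^i
 \kappa\Bigl(\frac{14}3\Bigr)^2 64^{-i}
 =\frac{56}9\cdot\frac{448}{439}\,\kappa\le7\kappa.
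\]

Now set
\[
 V(\xi)=\sum_u|c(u)|\,w(\xi-\sigma(u)),
 \qquad K=\sup_{\xi\in\R}V(\xi).
\]
There are finitely many words, so $K<\infty$. Changing the signs of all
terms of a word preserves $|c(u)|$ and changes the sign of $\sigma(u)$.
Thus $V$ is even.

Let $\xi\ge0$. The near words of length one contribute at most $\beta B$.
Suppose that there are longer near words, and let $j$ be their common
height. Each is obtained by appending some $\lambda\in\Lambda_j$ to a
word $u'$. Their total contribution is therefore at most
\begin{equation}\label{eq:contraction}
 \sum_{\lambda\in\Lambda_j}|c_\lambda|
 \sum_{u'}|c(u')|\,w\bigl(\xi-\lambda-\sigma(u')\bigr)
 =\sum_{\lambda\in\Lambda_j}|c_\lambda|\,V(\xi-\lambda)
 \le M\beta K=\frac K7.
\end{equation}
Adding the three contributions and taking the supremum over $\xi\ge0$
gives
\[
 K\le7\kappa+\beta B+\frac K7,
 \qquad\text{hence}\qquad
 \frac K7\le\frac{7\kappa+\beta B}6.
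\]
The far words and the longer near words contribute at most
$7\kappa+K/7$, which is at most~\eqref{eq:remainder}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:circle}]
Take $\Lambda=S$ and $c_n=3\psi(n)$, so that $|c_n|\le\beta$. Let $w$ be
the indicator function of $\{0\}$. Then~\eqref{eq:weight} holds with
$\kappa=0$ and $B=1$.

Each $P_r$ is a positive function on $\T$. By~\eqref{eq:size}, no word
has sum zero, so $\int_\T P_r=1$. For $n\in S$, the coefficient
$\wh{P_r}(n)$ is the sum of $c(u)$ over the words with $\sigma(u)=n$. The
only such word of length one is $(n)$, and it occurs precisely when
$n\in\Lambda^{(r)}$. Lemma~\ref{lem:remainder} therefore gives
\[
 \bigl|\wh{P_r}(n)-c_n\mathbf 1_{\Lambda^{(r)}}(n)\bigr|
 \le\frac\beta6=\frac1{42M}.
\]
Let $\nu$ have density $(P_0+P_1+P_2)/3$. Each $n\in S$ belongs to
exactly one set $\Lambda^{(r)}$, and $c_n/3=\psi(n)$. Averaging over $r$
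completes the proof.
\end{proof}

\section{Localization to an interval}\label{sec:local}

Let $\Lambda\subset[1,\infty)$ be finite and $\eps$-lacunary.
By~\eqref{eq:count}, we may use Section~\ref{sec:words} with $M=2/\eps$
and $\beta=\eps/14$. Distinct points of $\Lambda$ are at distance at
least $\eps$. Put
\[
 A=40,\qquad L=\frac A\eps,\qquad
 k(x)=\frac2L\Bigl(1-\frac{2|x|}L\Bigr)_+.
\]
The function $k$ is a probability density supported on
$[-20/\eps,20/\eps]$. We use the weight
\[
 w(\xi)=\wh k(\xi)
 =\Bigl(\frac{\sin(\pi L\xi/2)}{\pi L\xi/2}\Bigr)^2.
\]

\begin{lemma}\label{lem:kernel}
The function $w$ satisfies~\eqref{eq:weight} with
\[
 \kappa=\frac{\eps^2}{2A^2}\le\frac{7\beta}{A^2},
 \qquad B=1+\frac5{A^2}.
\]
For $\lambda\in\Lambda$, we also have
\begin{equation}\label{eq:neighbours}
 \sum_{\lambda'\in\Lambda\setminus\{\lambda\}}w(\lambda-\lambda')
 \le\frac2{A^2}.
\end{equation}
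\end{lemma}

\begin{proof}
The first inequality in~\eqref{eq:weight} holds because $4/\pi^2<1/2$.
The bound for $\kappa$ uses $\eps^2\le\eps=14\beta$. At most one point of
$\Lambda$ is at distance less than $\eps/2$ from a given $\xi$. On either
side of $\xi$, the $i$th remaining point is at distance at least
$(i-1/2)\eps$. Hence
\[
 \sum_{\lambda\in\Lambda}w(\xi-\lambda)
 \le1+\frac{2\kappa}{\eps^2}\sum_{i\ge1}\frac1{(i-1/2)^2}
 =1+\frac{\pi^2}{2A^2}\le B.
\]
In~\eqref{eq:neighbours}, the corresponding distances are at least
$i\eps$, so the sum is at most $\pi^2/(6A^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Take $c_\lambda=3\psi(\lambda)$, so that $|c_\lambda|\le\beta$, and put
$g_r=kP_r\ge0$. By~\eqref{eq:expansion},
\begin{equation}\label{eq:transform}
 \wh{g_r}(\xi)=w(\xi)+\sum_uc(u)\,w(\xi-\sigma(u)).
\end{equation}
Let $\xi=\lambda\in\Lambda$. Since $\lambda\ge1$, the first term is at
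most $\kappa$. The word $(\lambda)$ occurs precisely when
$\lambda\in\Lambda^{(r)}$, and then gives $c_\lambda$. The other near
words of length one contribute at most $2\beta/A^2$,
by~\eqref{eq:neighbours}. Lemma~\ref{lem:remainder} covers all remaining
words. Using Lemma~\ref{lem:kernel}, we obtain
\[
 \bigl|\wh{g_r}(\lambda)-c_\lambda\mathbf 1_{\Lambda^{(r)}}(\lambda)\bigr|
 \le\kappa+\frac{2\beta}{A^2}+\frac{49\kappa+\beta B}6
 \le\frac\beta6+\frac{67\beta}{A^2}<0.21\,\beta.
\]
Thus $g=(g_0+g_1+g_2)/3$ satisfies $|\wh g-\psi|<0.21\,\beta$ on
$\Lambda$. In particular, $|\wh g|\le\beta$ there.

It remains to normalize $g$. Let $m=\int g$. Every word is far from $0$,
so~\eqref{eq:transform} and Lemma~\ref{lem:remainder} give
\[
 |m-1|\le7\kappa\le\frac{49\beta}{A^2}<0.0022,
\]
because $\beta\le1/14$. Let $\nu$ have density $g/m$. On $\Lambda$,
\[
 |\wh\nu-\psi|\le|\wh g-\psi|+|\wh g|\,\frac{|m-1|}m
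 <0.21\,\beta+0.003\,\beta<\frac{2\beta}9=\frac\eps{63}.\qedhere
\]
\end{proof}

\section{Consequences and the limits of the method}\label{sec:consequences}

Theorem~\ref{thm:local} gives a one-sided local form of Sidon's
inequality.

\begin{corollary}\label{cor:one-sided}
Let $\Lambda$ and $I$ be as in Theorem~\ref{thm:local}. For every finite
sum $f(x)=\operatorname{Re}\sum_{\lambda\in\Lambda}a_\lambda e(\lambda x)$,
\[
 \max_If\ge\frac\eps{126}\sum_\lambda|a_\lambda|,
 \qquad
 \min_If\le-\frac\eps{126}\sum_\lambda|a_\lambda|.
\]
\end{corollary}

\begin{proof}
Choose $\mu$ with $\wh\mu(\lambda)=(\eps/126)\,a_\lambda/|a_\lambda|$
whenever $a_\lambda\ne0$. Then
$\int f\,d\mu=(\eps/126)\sum|a_\lambda|$. Apply the same argument to
$-f$.
\end{proof}

We next turn to the colouring problem with only two colours. For
$\chi:\N\to\{0,1\}$, let $d_\chi(n)$ be the lower density of
$\{x:\chi(x)\ne\chi(x+n)\}$. A random colouring has $d_\chi(n)=1/2$. The
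largest gain that can be guaranteed simultaneously for all distances in
an $\eps$-lacunary set has order exactly $\eps$.

\begin{corollary}\label{cor:two-colours}
For every $\eps$-lacunary set $S\subset\N$ there is a colouring $\chi$
such that
\[
 d_\chi(n)\ge\frac12+\frac\eps{264}\qquad(n\in S).
\]
For some $\eps$-lacunary set $S$, every colouring has
$d_\chi(n)<1/2+\eps/2$ for at least one $n\in S$.
\end{corollary}

\begin{proof}
We round a Gaussian sequence by its signs, as in Goemans and
Williamson~\cite{GW}. Choose $\mu$ on $\T$ with $\wh\mu=-\eps/84$ on $S$.
Let $(X_x)$ be a centred stationary real Gaussian sequence with
covariance $\operatorname{Re}\wh\mu(n)$. For $n\in S$, the probability
that $X_x$ and $X_{x+n}$ have opposite signs is
\[
 \frac1\pi\arccos\Bigl(-\frac\eps{84}\Bigr)
 \ge\frac12+\frac\eps{84\pi}\ge\frac12+\frac\eps{264}.
\]
The signs define a shift-invariant probability measure on $\{0,1\}^\N$.
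Every such measure, ergodic or not, has a generic point: a sequence in
which each finite block has limiting frequency equal to its measure; see
Sigmund~\cite{Sigmund}. Take this sequence as $\chi$.

For the converse, let $S=\{1,\ldots,N\}$ with
$N=\lfloor1/\eps\rfloor+1$. Among $N+1$ consecutive integers, at most
$(N+1)^2/4$ pairs have different colours. Averaging over the position of
the block gives
\[
 \sum_{n=1}^N(N+1-n)\,d_\chi(n)\le\frac{(N+1)^2}4.
\]
The weights have sum $N(N+1)/2$. Hence $d_\chi(n)\le1/2+1/(2N)$ for some
$n\in S$.
\end{proof}

Both orders in Theorem~\ref{thm:local} are optimal. For the size of the
data, take $\Lambda=\{1,\ldots,N\}$ with $N=\lfloor1/\eps\rfloor+1$. If a
probability measure on $\R$ has $\wh\mu=-a$ on $\Lambda$,
then~\eqref{eq:duality}, applied to the polynomial~\eqref{eq:fejer},
gives $a\le1/N<\eps$.

For the length, take $\Lambda=\{N,\ldots,2N-1\}$, which is
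$\eps$-lacunary with $\eps=1/(2N)$. The interval
$I=[-1/(2\pi),1/(2\pi)]$ has length $1/(2\pi\eps\lambda_1)$, and
$|1-e(-x)|\le1$ on $I$. If a probability measure on $I$ has
$\wh\mu(N+j)=(-1)^ja$ for $0\le j<N$, with $a>0$, then
\[
 2^{N-1}a=\sum_{j=0}^{N-1}\binom{N-1}j(-1)^j\,\wh\mu(N+j)
 =\int e(-Nx)\bigl(1-e(-x)\bigr)^{N-1}\,d\mu(x)\le1.
\]
Thus, if the constant $40$ is replaced by $1/(2\pi)$, the admissible size
of the data becomes exponentially small in $1/\eps$.

The ordering of the blocks by size is essential
in~\eqref{eq:contraction}. Recall that a set is \emph{dissociated} if it
satisfies no nontrivial linear relation with coefficients in
$\{-1,0,1\}$. The sets in Theorem~\ref{thm:circle} are unions of $O(M)$
dissociated sets, but the theorem fails for general unions of this kind.

Indeed, if $D$ is a maximal dissociated subset of a finite set
$Y\subset\N$, then every element of $Y$ is a combination of elements of
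$D$ with coefficients in $\{-1,0,1\}$. So $|D|\ge\log_3|Y|$. Remove such
subsets from $\{1,\ldots,N\}$ until fewer than $\sqrt N$ elements remain,
and treat these as singletons. This writes $\{1,\ldots,N\}$ as a union of
$M=O(N/\log N)$ dissociated sets. By~\eqref{eq:fejer}, its van der Corput
constant is $O(1/(M\log M))$. In this larger class, a logarithm is
therefore necessary.

Finally, we indicate why the proof does not improve~\eqref{eq:PS}. To
make a measure vanish on $\{\theta:\|n\theta\|<c\eps\}$, one would have
to control its coefficients at about $1/\eps$ multiples of $n$. The
frequencies to be controlled could then number about $\eps^{-2}$ in a
dyadic interval, and Theorem~\ref{thm:circle} would allow only data of
size about $\eps^2$. Data of that size are too small to force the measure
to vanish.

\end{document}
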